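\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\s}{\mathbb{S}^2}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cl}{\textup{cl}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\begin{center}
\rule{\textwidth}{1.5pt}\vspace{.5cm}

{\Large\bf Analytic steady Euler flows in $\s$:\\[3mm] Classification and a sharp area threshold}

\vspace{.3cm}\rule{\textwidth}{1.5pt}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We classify the real-analytic steady solutions of the incompressible Euler equations on the round sphere. The stream function is either zonal about some axis, or it solves a single equation
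\[
\Delta\psi=F(\psi)\quad\text{in }\s,
\]
with $F$ analytic in a neighborhood of the closed range of $\psi$.

The same alternative holds in every simply connected basin of area at most $2\pi$, and it fails in some basins of area arbitrarily close to $2\pi$. On a rotating sphere, the corresponding semilinear equation holds in every simply connected basin whose closure avoids the poles.

The main tool is the method of Espinar and Mar\'in, which rotates half-planes on the universal cover of the sphere minus two antipodal points. We adapt it to an equation that degenerates at the boundary.
\end{abstract}

{\bf Key Words:} Steady Euler flows, zonal flows, moving plane method, overdetermined problems.

{\bf MSC2020:} 35Q31, 35N25, 35B06, 76U60.

\section{Introduction}

A steady ideal fluid on the unit sphere is described by a stream function $\psi$, with velocity $x\times\nabla\psi$, such that
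\begin{equation}\label{Euler}
d\psi\wedge d\omega=0,\qquad \omega:=\Delta\psi+2\beta z .
\end{equation}
Here $z=\ip{x}{\mathbf n}$, the point $\mathbf n$ is the north pole, and $\beta\in\R$ is the rotation rate of the sphere. We call $\psi$ a \emph{steady flow} and $\omega$ its vorticity. Two families of solutions are evident: functions of the latitude, and solutions of a semilinear equation $\omega=F(\psi)$. Equation \eqref{Euler} forces a relation of the latter kind near each point where $\nabla\psi\ne0$, but the function $F$ may change from one region to another. The classification problem asks whether there are steady flows outside these two families.

The relation $\omega=F(\psi)$ underlies Arnold's stability theory (cf.~\cite{AK}). It is also the starting point of many rigidity theorems in the plane, such as those of Hamel and Nadirashvili \cite{HN1,HN2} and Ruiz \cite{Ru}. In the smooth class it often fails: one can place unrelated circular vortices side by side, and Elgindi and Huang \cite{EH} have found subtler examples. The analytic class is different. Elgindi, Huang, Said and Xie \cite{EHSX} proved that an analytic steady flow in a bounded, simply connected, analytic planar domain is either radial or solves one semilinear equation in the whole domain. The infinite channel was studied afterwards in \cite{HXZ}.

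On the sphere, Constantin and Germain \cite{CG} studied rigidity, stability and bifurcation for the semilinear equation. Steady flows near particular zonal ones are analyzed in \cite{Nu}, and further non-zonal solutions are constructed in \cite{Ca}. To our knowledge, the classification problem has remained open there. The planar proof applies the reflection method of Alexandrov and Serrin \cite{Al,Se} inside a closed curve of stagnation points. The classical spherical version of that method \cite{KP} needs the curve to lie in a hemisphere, and \eqref{Euler} gives no such information.

In their study of overdetermined problems, Espinar and Mar\'in \cite{EM} observed that it is enough for a disk to miss two antipodal points. One lifts the disk to the universal cover of the twice punctured sphere, where the rotating half-planes always have a free starting position. They combined this with the fact that a Jordan curve either is antipodally symmetric or leaves an antipodal pair on one of its sides. In this paper we use their idea to solve the classification problem on the sphere at rest, and to find the area at which it changes its answer for flows with boundary.

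\subsection{Statement of the results and organization of the paper}

We use the following terminology.
\begin{itemize}
\item A \emph{basin} is an open disk $\Omega\subset\s$ bounded by a Jordan curve. An \emph{analytic steady flow in $\Omega$} is a solution of \eqref{Euler} that is real analytic in a connected neighborhood of $\cl(\Omega)$ and constant on $\partial\Omega$.
\item A flow is \emph{zonal} if it is annihilated by a nonzero Killing field of $\s$. The axis is arbitrary.
\item A flow is \emph{semilinear} on a set $E$ if $\omega=F(\psi)$ near $E$, where $F$ is analytic on an open interval containing $\psi(E)$.
\end{itemize}

Our main result is the following.

\begin{quote}
{\bf Theorem A:} {\it Let $\beta=0$. Every analytic steady flow on $\s$ is zonal or semilinear on $\s$.}
\end{quote}

Nothing is assumed about the stagnation points. The function $F$ is analytic even at the extreme values of $\psi$, so the statement has an exact converse: by elliptic regularity, every classical solution of such an equation is an analytic steady flow.

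One consequence is that a generic banded flow has no non-zonal analytic steady neighbors.

\begin{quote}
{\bf Corollary A.} {\it Let $\beta=0$ and $\psi_0=\Psi(z)$ with $\Psi\in\mathcal C^3([-1,1])$. Suppose that $\Psi'$ has a simple zero in $(-1,1)$ at which $\frac{d}{dz}\Delta\psi_0\neq0$. Then every analytic steady flow in some $\mathcal C^2$ neighborhood of $\psi_0$ is zonal.}
\end{quote}

For basins, the answer depends on the size.

\begin{quote}
{\bf Theorem B:} {\it Let $\beta=0$ and let $\Omega$ be a basin. Assume that $|\Omega|\le2\pi$, or that $\s\setminus\cl(\Omega)$ contains two antipodal points. Then every analytic steady flow in $\Omega$ is zonal or semilinear on $\cl(\Omega)$.}
\end{quote}

\begin{quote}
{\bf Theorem C:} {\it Let $\beta=0$. There are basins with analytic boundary and area arbitrarily close to $2\pi$ that carry a non-zonal analytic steady flow whose vorticity is not a function of $\psi$.}
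\end{quote}

Thus the theorem of \cite{EHSX} is false for general simply connected regions of the sphere, although it is true for the sphere itself. In the presence of rotation, the zonal alternative disappears away from the poles.

\begin{quote}
{\bf Theorem D:} {\it Let $\beta\ne0$ and let $\Omega$ be a basin with $\pm\mathbf n\notin\cl(\Omega)$. Then every nonconstant analytic steady flow in $\Omega$ is semilinear on $\cl(\Omega)$.}
\end{quote}

Here the basin may have any area and may spiral around the polar axis any number of times.

Section \ref{SectGM} develops the reflection argument. Section \ref{SectAM} describes the points where a flow fails to be semilinear. Theorems A, B and D are proved in Section \ref{SectApp}, and Theorem C in Section \ref{SectSharp}. Two technical lemmas needed for Theorem C are proved in the Appendix.

\subsection{Concluding Remarks}

The plan of locating an innermost stagnation curve and reflecting inside it is due to \cite{EHSX}. The lifting and the antipodal alternative are due to \cite{EM}. The results of \cite{EM} cannot be applied as stated, for two reasons. First, our nonlinearity need not be Lipschitz at the boundary value. Second, antipodally symmetric curves are handled there by the Cauchy--Kovalevskaya theorem, whereas here the two sides of the curve may obey different equations. For such curves we place the ends of the axis on the curve itself.

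We do not obtain a complete classification on the whole rotating sphere. What remains undecided is described in Subsection \ref{SectRem}.

\section{Geometric Method: Rotating half-planes for a degenerate equation}\label{SectGM}

For an integer $m\ge2$, set
\[
\N_m(v):=v\Delta v+(m-1)|\nabla v|^2,\qquad\text{so that}\qquad \Delta(v^m)=m\,v^{m-2}\N_m(v).
\]
Passing from $v^m$ to $v$ is a familiar device for free boundary problems of Alt--Phillips type \cite{AP}.

Throughout this section, $D\subset\s$ is an open disk bounded by a regular analytic Jordan curve $\gamma$, and $v$ is analytic near $\cl(D)$ and satisfies
\begin{equation}\label{Deg}
\left\{\begin{array}{ll}
\N_m(v)=G(v)+c\,\ip{x}{e} &\text{near }\cl(D),\\
v>0&\text{in }D,\\
v=0,\quad \nabla v\ne0&\text{on }\gamma.
\end{array}\right.
\end{equation}
Here $e\in\s$, $c\in\R$, and $G$ is analytic on an open interval containing $v(\cl(D))$.

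The next lemma replaces the maximum principle, Hopf's lemma and Serrin's corner lemma. It rests on the classical change of dimension for axially symmetric potentials \cite{We}.

\begin{lemma}\label{LemPoly}
Let $W(y_1,y_2)$ be a homogeneous polynomial of degree $d$. Assume either that $W$ is harmonic and $H=\R^2$, or that
\begin{equation}\label{Model}
y_2\Delta W+2(m-1)\partial_2W=0
\end{equation}
and $H=\{y_2>0\}$. Then $W\equiv0$ in each of the following cases:
\begin{itemize}
\item[(i)] $d\ge1$ and $W\ge0$ in $H$;
\item[(ii)] $d\ge2$ and $y_1W\ge0$ in $H$.
\end{itemize}
\end{lemma}

\begin{proof}
In any dimension, homogeneous harmonic polynomials of different degrees are orthogonal on the unit sphere. Testing against $1$ or $y_1$ settles the harmonic case.

Under \eqref{Model}, write $W=\sum_j a_j(y_1)y_2^j$ and put $a_{-1}=0$. Then
\[
(j+1)(j+2m-2)a_{j+1}+a_{j-1}''=0\qquad(j\ge0),
\]
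so $W$ is even in $y_2$. Hence $W(y_1,|Y|)$, with $Y\in\R^{2m-1}$, is a polynomial on $\R^{2m}$. It is harmonic by \eqref{Model}, and the same test applies.
\end{proof}

\begin{proposition}\label{PropMirror}
Let $(D,v)$ satisfy \eqref{Deg}. Suppose that one of the following holds:
\begin{itemize}
\item[(i)] neither $e$ nor $-e$ lies in $\cl(D)$;
\item[(ii)] both $e$ and $-e$ lie on $\gamma$.
\end{itemize}
Then $D$ and $v$ are invariant under the reflection in some plane through $\pm e$. Moreover, in case (i) there is a unit vector $a\perp e$ with
\begin{equation}\label{Moment}
\int_Dv^m\ip{x}{a}>0 .
\end{equation}
\end{proposition}

\begin{proof}
Let $X(\varphi,\theta)$ be the point of colatitude $\varphi$ and longitude $\theta$ with respect to $e$, where $(\varphi,\theta)$ ranges over the strip $[0,\pi]\times\R$. The simply connected set $\cl(D)\setminus\{\pm e\}$ lifts to the open strip. Let $K$ be the closure of one lift.

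In case (i), put $V=v\circ X$. In case (ii), put $V=(v\circ X)/\sin\varphi$. This function is analytic up to the edges of the strip, because $v(\pm e)=0$. On each edge it has the form
\begin{equation}\label{Edge}
V=A\cos(\theta-\theta_0),\qquad A>0.
\end{equation}
Near that edge, $\{V\ge0\}$ consists of disjoint bands that differ by translations by $2\pi$, and $K$ contains exactly one of them. We choose $\theta_0$ so that $K$ meets the edge in $|\theta-\theta_0|\le\pi/2$.

In both cases $K$ is compact and connected, and it coincides with $\{V\ge0\}$ in a neighborhood of $K$. Also $dV\ne0$ wherever $V=0$ on $K$.

For $p=(\varphi,\theta)$ write $p^s=(\varphi,2s-\theta)$, and let $s_0=\min_K\theta$. We call $s\ge s_0$ \emph{admissible} if
\begin{enumerate}
\item[(1)] $V_\theta>0$ on $K\cap\{\theta=s\}$;
\item[(2)] $p^s\in K$ and $V(p^s)>V(p)$ for every $p\in K\cap\{\theta<s\}$.
\end{enumerate}

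\begin{quote}
{\bf Claim A:} {\it The value $s_0$ is admissible. If $s$ is admissible, then so are all slightly larger values.}
\end{quote}

\begin{proof}[Proof of Claim A]
Let $p\in K\cap\{\theta=s_0\}$. Near $p$ we have $V<0$ for $\theta<s_0$. Hence $V(p)=0$ and $V_\theta(p)\ge0$. If $p$ is not on an edge, then also $V_\varphi(p)=0$, so $V_\theta(p)>0$. On an edge, $V_\theta(p)>0$ follows from \eqref{Edge}. Condition (2) is empty for $s_0$.

Now let $s$ be admissible. Condition (1) persists by compactness. Suppose that (2) fails for values $s_j\downarrow s$ at points $p_j\to p$. If $\theta(p)<s$, this contradicts $V(p^s)>V(p)\ge0$. If $\theta(p)=s$, then $V_\theta>0$ near $p$. So $V$ increases along the segment from $p_j$ to $p_j^{s_j}$, which is again a contradiction.
\end{proof}

Large values of $s$ violate (2). Therefore there is a first non-admissible value $\bar s>s_0$. Put $K^-=K\cap\{\theta\le\bar s\}$. By continuity,
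\begin{equation}\label{Weak}
p^{\bar s}\in K\quad\text{and}\quad V(p^{\bar s})\ge V(p)\qquad\text{for all }p\in K^-.
\end{equation}
In particular $V_\theta\ge0$ on $K\cap\{\theta=\bar s\}$, since otherwise \eqref{Weak} would fail just to the left of that line. As $\bar s$ is not admissible, there is $p\in K^-$ such that
\[
\theta(p)<\bar s\ \text{ and }\ V(p^{\bar s})=V(p),\qquad\text{or}\qquad
\theta(p)=\bar s\ \text{ and }\ V_\theta(p)=0 .
\]
Let $\sigma$ be the reflection in the plane of the meridian $\theta=\bar s$. The function $w=v\circ\sigma-v$ is analytic near $X(K^-)$ and nonnegative on that set. Since $\sigma e=e$, it satisfies
\begin{equation}\label{Dif}
v\Delta w+(m-1)\ip{\nabla v+\nabla(v\circ\sigma)}{\nabla w}+b\,w=0
\end{equation}
with $b$ analytic.

\begin{quote}
{\bf Claim B:} {\it The function $w$ vanishes identically near $x=X(p)$.}
\end{quote}

\begin{proof}[Proof of Claim B]
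We have $w(x)=0$. Suppose that the claim fails, and let $W\not\equiv0$ be the lowest-order homogeneous part of $w$ in normal coordinates at $x$. Its degree is $d\ge1$.

Whenever $x\in\gamma$, we will check that $\nabla(v\circ\sigma)(x)=\nabla v(x)$. Taking the $y_2$-axis along $\nabla v(x)$, the terms of degree $d-1$ in \eqref{Dif} then give \eqref{Model}. If $x\in D$, the terms of degree $d-2$ show that $W$ is harmonic. There are three cases.

\begin{enumerate}
\item[(a)] {\it $x\ne\pm e$ and $\theta(p)<\bar s$.} Then $w\ge0$ in $\cl(D)$ near $x$. If $x\in\gamma$, this makes $\nabla(v\circ\sigma)(x)$ a nonnegative multiple of $\nabla v(x)$. The two vectors have equal length, because $(m-1)|\nabla v|^2=G(0)+c\ip{\cdot}{e}$ on $\gamma$. Lemma \ref{LemPoly}(i) applies.

\item[(b)] {\it $x\ne\pm e$ and $\theta(p)=\bar s$.} Then $\nabla v(x)$ is tangent to the mirror, so $\nabla w(x)=0$ and $d\ge2$. The function $w$ is odd under $\sigma$, and it is nonnegative in $\cl(D)$ on one side of the mirror. Lemma \ref{LemPoly}(ii) applies.

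\item[(c)] {\it $x=\pm e$.} By \eqref{Edge}, either alternative for $p$ forces $\bar s=\theta_0$. Again $\nabla v(x)$ is tangent to the mirror, and $w$ is odd. The set $X(K^-)$ fills a quadrant at $x$, so Lemma \ref{LemPoly}(ii) applies.
\end{enumerate}
In each case $W\equiv0$, a contradiction.
\end{proof}

Let $Z$ be the set of $q\in K^-$ such that $w\equiv0$ near $X(q)$. It is nonempty and open in $K^-$, and it is closed by analyticity. For $q\in Z$, the germs of $V$ at $q$ and $q^{\bar s}$ are mirror images, and hence so are the germs of $K$. Thus $Z\cup Z^{\bar s}$ is open and closed in $K$, and equals $K$. This proves that $\sigma$ preserves $D$ and $v$.

Finally, assume (i). Condition (1) holds for all $s\in[s_0,\bar s)$. So each nonempty slice $K\cap\{\varphi=\text{const}\}$ is an interval centered at $\bar s$, on which $V$ decreases with $|\theta-\bar s|$. Its length is less than $2\pi$, since $X$ is injective on $K$. For $a=X(\pi/2,\bar s)$, integration by parts in $\theta$ gives
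\[
\int_Dv^m\ip{x}{a}=-\iint_K (V^m)_\theta\,\sin(\theta-\bar s)\,\sin^2\varphi\,d\theta\,d\varphi>0. \qedhere
\]
\end{proof}

\begin{corollary}\label{CorRot}
Let $(D,v)$ satisfy \eqref{Deg} with $c=0$. Assume that $|D|\le2\pi$, or that $\s\setminus\cl(D)$ contains two antipodal points. Then $D$ and $v$ are invariant under all rotations about some axis.
\end{corollary}

\begin{proof}
The isometries preserving $D$ and $v$ form a closed subgroup of $O(3)$. It suffices to show that this group is infinite. Since $c=0$, the point $e$ in Proposition \ref{PropMirror} is at our disposal.

If $\cl(D)\cup-\cl(D)\ne\s$, then case (i) applies to an open set of points $e$. Finitely many planes cannot cover this set.

Otherwise, $|D|=2\pi$ and $D\cap-D=\emptyset$. So $-D$ is the other side of $\gamma$, and $\gamma=-\gamma$. Case (ii) then applies to every $e\in\gamma$. A plane of symmetry of $D$ contains no arc of $\gamma$, because the reflection would exchange the two sides of that arc. By analyticity it meets $\gamma$ in a finite set. Hence there are infinitely many such planes.
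\end{proof}

\section{Analytic Method: Branch points of a steady flow}\label{SectAM}

In this section $\psi$ is a nonconstant analytic solution of \eqref{Euler} on a connected open subset of $\s$.

\subsection{Ordinary points}

\begin{definition}
A point $p$ is \emph{ordinary} if $\psi$ is semilinear on $\{p\}$. Otherwise it is a \emph{branch point}. We denote the closed set of branch points by $\mathcal B$.
\end{definition}

\begin{lemma}\label{LemGlue}
If $E$ is a connected set of ordinary points, then $\psi$ is semilinear on $E$.
\end{lemma}

\begin{proof}
Every neighborhood of $p\in E$ has an image under $\psi$ containing a nontrivial interval through $\psi(p)$. So the germ $F_p$ with $\omega=F_p(\psi)$ is unique. Continue it analytically to a maximal open interval. The interval and the continuation are locally constant in $p$, hence constant on $E$.
\end{proof}

\subsection{Local structure of the branch set}

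We use the factorization theorem of Mattei and Moussu \cite{MM}. Let $h$ be a nonzero holomorphic germ at $0\in\mathbb C^2$ with $h(0)=0$ that is not a proper power of another germ. Then every holomorphic germ $\omega$ with $dh\wedge d\omega=0$ has the form $k\circ h$, where $k$ is a holomorphic germ in one variable.

\begin{lemma}\label{LemLocal}
Let $p\in\mathcal B$. Assume either that $\beta=0$ and $\psi$ is not zonal, or that $\beta\ne0$ and $p\ne\pm\mathbf n$. Then near $p$
\begin{equation}\label{Normal}
\psi=\psi(p)\pm v^m,\qquad \omega=k(v),\qquad v(p)=0,\qquad\nabla v(p)\ne0,
\end{equation}
with $v$ and $k$ analytic and $m\ge2$. Near $p$, both $\mathcal B$ and $\{\psi=\psi(p)\}$ coincide with the arc $\{v=0\}$.
\end{lemma}

\begin{proof}
Complexify and write $\psi-\psi(p)=h_0^m$, where $h_0$ is not a proper power. Conjugating the Taylor coefficients of $h_0$ multiplies it by a root of unity, so a unimodular multiple $h$ of $h_0$ is real. By the factorization theorem,
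\[
\psi=\psi(p)\pm h^m,\qquad\omega=k(h),
\]
with $k$ real analytic. Since $p\in\mathcal B$, we have $m\ge2$, and
\begin{equation}\label{Eqh}
\pm m\,h^{m-2}\N_m(h)=k(h)-2\beta z .
\end{equation}
If $\nabla h(p)\ne0$, take $v=h$.

Suppose that $\nabla h(p)=0$. Then $\N_m(h)$ and $k(h)-k(0)$ vanish to second order at $p$, so $\beta\,dz(p)=0$. Under our assumptions this means $\beta=0$. By \eqref{Eqh}, the function $k$ vanishes to order at least $m-2$, and
\begin{equation}\label{EqG}
\N_m(h)=G(h),\qquad G\text{ analytic},\qquad G(0)=0.
\end{equation}

Let $P$ be the lowest-order part of $h$ in normal coordinates $(y_1,y_2)$, of degree $j\ge2$. A nonzero homogeneous harmonic polynomial in two variables has no repeated factor, so $P^m$ is not harmonic. Hence the left side of \eqref{EqG} has order exactly $2j-2$. The order of the right side is a multiple of $j$, so $j=2$.

After a rotation, $P=ay_1^2+by_2^2$ with $b\ne0$. The quadratic part of \eqref{EqG} reads
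\[
2(a+b)P+4(m-1)(a^2y_1^2+b^2y_2^2)=G'(0)P .
\]
Therefore $a=b$ or $a=0$.

\smallskip
{\it Case $a=b$.} Here $G'(0)=4ma$. Let $Y$ generate the rotations about $p$. The function $w=Yh$ vanishes to order at least $3$ and solves
\[
h\Delta w+2(m-1)\ip{\nabla h}{\nabla w}+(\Delta h-G'(h))w=0 .
\]
If $w\not\equiv0$, its lowest-order part $W$ has degree $d\ge3$ and satisfies
\[
r^2\Delta W+4(m-1)(d-1)W=0,\qquad r=|y|.
\]
But $r^2\Delta$ acts on homogeneous polynomials of degree $d$ with eigenvalues of the form $d^2-\ell^2\ge0$. Thus $Yh\equiv0$ and $\psi$ is zonal, contrary to the assumption.

\smallskip
{\it Case $a=0$.} The Weierstrass preparation theorem gives
\[
h=U\cdot\big((y_2-A(y_1))^2-B(y_1)\big),\qquad U(0)\ne0,\quad A=O(y_1^2),\quad B=O(y_1^3).
\]
Suppose $B\not\equiv0$. On the complex curve $y_2=A+\sqrt B$ we have $h=0$, and
\[
\partial_2h=2U\sqrt B,\qquad\partial_1h=-U(2A'\sqrt B+B')=o(\sqrt B)\qquad(y_1\to0).
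\]
So the complexification of $|\nabla h|^2$ equals $4U^2B(1+o(1))$ on this curve, whereas it vanishes there by \eqref{EqG}. Hence $B\equiv0$ and $h=\pm v^2$ with $\nabla v(p)\ne0$. This gives \eqref{Normal} with $2m$ in place of $m$.

\smallskip
For the last assertion, nearby points with $v\ne0$ are ordinary. A point of the arc $\{v=0\}$ is ordinary exactly when $k(t)$ is a power series in $t^m$. This condition does not depend on the point, and it fails at $p$.
\end{proof}

\subsection{Innermost disks}

We call $D$ an \emph{innermost disk} if $\psi$ is defined near $\cl(D)$, all points of $D$ are ordinary, and $\gamma=\partial D$ is a Jordan curve of branch points to which Lemma \ref{LemLocal} applies.

\begin{lemma}\label{LemDisk}
Let $D$ be an innermost disk. If $\beta\ne0$, assume that $\pm\mathbf n\notin\cl(D)$. Then
\[
\psi=\psi_0+\varepsilon v^m,\qquad \psi_0\in\R,\quad\varepsilon=\pm1,
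\]
where $(D,v)$ satisfies \eqref{Deg} with $e=\mathbf n$ and $c=-\varepsilon\beta$. If $\beta\ne0$, then $m=2$.
\end{lemma}

\begin{proof}
By Lemma \ref{LemLocal}, $\gamma$ is a regular analytic curve. Along it, $\psi$ equals a constant $\psi_0$ and the exponent $m$ is constant. By Lemma \ref{LemGlue}, $\omega=F(\psi)$ in $D$, with $F$ analytic on an open interval $I\supset\psi(D)$.

If $\psi_0\in I$, this identity would extend across $\gamma$ by analyticity, and the points of $\gamma$ would be ordinary. Therefore $\psi-\psi_0$ has a strict sign $\varepsilon$ in $D$.

Put $v=|\psi-\psi_0|^{1/m}$ in $D$. Near each point of $\gamma$ it agrees up to sign with the function in \eqref{Normal}. So it extends analytically across $\gamma$ with nonzero gradient. Likewise, $k(t):=F(\psi_0+\varepsilon t^m)$ is analytic on $(0,\max_D v]$ and extends analytically across $0$. Hence
\[
\varepsilon m\,v^{m-2}\N_m(v)=k(v)-2\beta z\qquad\text{near }\cl(D).
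\]
If $\beta=0$, then $k(t)/t^{m-2}$ is analytic and we are done. If $\beta\ne0$ and $m\ge3$, then $z$ is constant on $\gamma$, so $D$ contains a pole. This is excluded. Thus $m=2$, and \eqref{Deg} follows.
\end{proof}

\section{Applications to steady flows}\label{SectApp}

\begin{proof}[Proof of Theorem A]
Suppose that $\psi$ is not zonal. By Lemma \ref{LemLocal}, $\mathcal B$ is a compact one-dimensional submanifold of $\s$, hence a finite union of disjoint Jordan curves.

If $\mathcal B\ne\emptyset$, one of these curves bounds a disk of area at most $2\pi$, and this disk contains an innermost disk $D$. By Lemma \ref{LemDisk} and Corollary \ref{CorRot}, a nonzero Killing field annihilates $\psi$ in $D$, and hence everywhere. This is a contradiction. So $\mathcal B=\emptyset$, and Lemma \ref{LemGlue} applies with $E=\s$.
\end{proof}

\begin{proof}[Proof of Corollary A]
At the given zero, $\Psi$ has a nondegenerate extremum, and $\Delta\psi_0$ is strictly monotone in $z$ nearby. So there are points $p,q$ on opposite sides of that parallel with
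\[
\psi_0(p)=\psi_0(q),\qquad\nabla\psi_0(p)\ne0,\qquad\Delta\psi_0(p)\ne\Delta\psi_0(q).
\]
If $\psi$ is $\mathcal C^2$ close to $\psi_0$, there is $p'$ near $p$ with $\psi(p')=\psi(q)$ and $\Delta\psi(p')\ne\Delta\psi(q)$. Thus $\psi$ is not semilinear, and Theorem A applies.
\end{proof}

\begin{proof}[Proof of Theorem B]
Suppose that $\psi$ is not zonal. Since $\partial\Omega$ lies in a level set of $\psi$, Lemma \ref{LemLocal} shows that $\mathcal B$ and $\partial\Omega$ coincide near any common point. Therefore $\mathcal B\cap\cl(\Omega)$ is a finite union of disjoint Jordan curves, one of which may be $\partial\Omega$.

If this set is nonempty, there is an innermost disk $D\subset\Omega$. It satisfies the hypothesis of Corollary \ref{CorRot}, and we reach a contradiction as in Theorem A. Lemma \ref{LemGlue} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem D]
As in Theorem B, it suffices to exclude an innermost disk $D\subset\Omega$. On such a disk, Lemma \ref{LemDisk} gives
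\[
\Delta(v^2)=2G(v)+2cz,\qquad c\ne0 .
\]
Proposition \ref{PropMirror}(i), with $e=\mathbf n$, provides a unit vector $a\perp\mathbf n$ satisfying \eqref{Moment}. We contradict this by an identity of Kazdan--Warner type \cite{KW}; compare the vanishing angular momentum of isolated eddies in \cite{FSW}.

The Killing field $Y=\ip{x}{a}\mathbf n-za$ satisfies $Yz=\ip{x}{a}$. Since $v^2$ and its gradient vanish on $\partial D$, and $Y$ is divergence free,
\[
\int_D\Delta(v^2)\,Y(v^2)=-\frac12\int_DY|\nabla(v^2)|^2=0,\qquad
\int_DG(v)\,Y(v^2)=\int_DY\Big(\int_0^v2tG(t)\,dt\Big)=0 .
\]
Hence $0=\int_Dz\,Y(v^2)=-\int_Dv^2\ip{x}{a}$, which contradicts \eqref{Moment}.
\end{proof}

\subsection{Remarks on Theorems A and D}\label{SectRem}

\begin{itemize}
\item Theorem A fails for some analytic metrics arbitrarily close to the round one. Let $g(t)=t^2+t$ and $k(t)=2-2t-6t^2$, so that $\Delta g(z)=k(z)$. Put $h=z+\epsilon\,k(z)^3x_1x_2$. The quotient $\rho=\Delta g(h)/k(h)$ is analytic and equals $1+O(\epsilon)$. In the metric $\rho\,g_{\s}$, the function $g(h)$ is a steady flow with vorticity $k(h)$. It is not semilinear, since $g(0)=g(-1)$ and $k(0)\ne k(-1)$. No Killing field of the new metric annihilates it, because the orbits would be round circles and $\{h=0\}$ is not one.

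\item Let $\beta\neq0$, and let $\psi$ be an analytic steady flow on $\s$ such that each pole is a regular point or a nondegenerate critical point of $\psi$. Then $m=1$ at the poles in the proof of Lemma \ref{LemLocal}, so they are ordinary. By Theorem D, every curve of $\mathcal B$ separates the poles. Thus $\psi$ is semilinear on $\s$ unless a closed curve of stagnation points goes around the polar axis. We do not know whether a non-zonal flow can have a curve of branch points in that position, or a branch point at a pole.
\end{itemize}

\section{Sharpness of the area bound}\label{SectSharp}

We prove Theorem C by bifurcation from a zonal solution on a cap slightly larger than a hemisphere. Bifurcation is a standard source of asymmetric solutions of overdetermined problems on the sphere (cf.~\cite{RSW,FMW}). What we need in addition is a branched nonlinearity and analytic continuation across the boundary. From now on $\beta=0$, and $(\varphi,\theta)$ are colatitude and longitude with respect to $\mathbf n$. The next two lemmas are proved in the Appendix.

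\begin{lemma}\label{LemModel}
Let $0<\delta<1/2$. There exist $t_0\in\R$, an integer $n\ge2$, polynomials $F_\lambda$ depending affinely on $\lambda$, and a value $\lambda_0$, with the following properties for $\lambda$ near $\lambda_0$.
\begin{enumerate}
\item The solution $\psi_\lambda(\varphi)$ of $\Delta\psi=F_\lambda(\psi)$ with $\psi(\mathbf n)=t_0$ has a nondegenerate local minimum $c_\lambda$ at some $\varphi_\lambda\in(\pi/2,\pi/2+\delta)$, and $\psi_\lambda>c_\lambda$ in $D_\lambda=\{\varphi<\varphi_\lambda\}$.
\item Let $\mu(\lambda)$ be the least Dirichlet eigenvalue of $-\Delta+F_\lambda'(\psi_\lambda)$ in $D_\lambda$ among functions of the form $u(\varphi)\cos n\theta$. Then $\mu$ vanishes and changes sign at $\lambda_0$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{LemExt}
Let $D$ be a disk bounded by a regular analytic curve $\gamma$, and let $G$ be a polynomial with $G(0)>0$. Let $v\ge0$ satisfy $v^2\in\mathcal C^2(\cl(D))$ and
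\[
\Delta(v^2)=2G(v)\ \text{ in }D,\qquad v^2=|\nabla(v^2)|=0\ \text{ on }\gamma.
\]
Then $v$ extends analytically across $\gamma$, with nonzero gradient on $\gamma$.
\end{lemma}

\begin{proof}[Proof of Theorem C]
Fix $\delta$, and mark by $*$ the objects of Lemma \ref{LemModel} at $\lambda=\lambda_0$. The function $v_*=\sqrt{\psi_*-c_*}$ is smooth on $\cl(D_*)$ and vanishes simply on the boundary. We look for a nearby disk $D$, a function $v$ vanishing on $\partial D$, and a constant $c$ such that
\begin{equation}\label{Goal}
\Delta(v^2)=F_\lambda(c+v^2)+\eta v,\qquad c+v(\mathbf n)^2=t_0,\qquad\eta\ne0 .
\end{equation}

\paragraph{Reduction to a fixed cap.} All function spaces below consist of functions invariant under rotation by $2\pi/n$. Fix $\alpha\in(0,1)$, and let
\[
\mathcal X=\{w=u/v_*:\ u\in\mathcal C^{2,\alpha}(\cl(D_*)),\ u=0\text{ on }\partial D_*\},
\]
with the norm of $u$. This norm controls $w$ in $\mathcal C^{1,\alpha}$ and $v_*\nabla^2w$ in $\mathcal C^\alpha$.

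Choose a smooth function $\xi(\varphi)$ that vanishes near $0$ and equals $-1/v_*'$ near $\varphi_*$. For small $w\in\mathcal X$, define a diffeomorphism $\Phi_w$ and a function $v$ on $D=\Phi_w(D_*)$ by
\[
\Phi_w(\varphi,\theta)=(\varphi+\xi w,\theta),\qquad v\circ\Phi_w=v_*+(1+\xi v_*')w .
\]
Then $v>0$ in $D$ and $v=0$ on $\partial D$. The first variation of $v$ at $w=0$, at a fixed point of $D_*$, is $\dot w$. Set
\[
\mathcal E(w,c;\lambda,\eta)=\Big(\big[2\N_2(v)-F_\lambda(c+v^2)-\eta v\big]\circ\Phi_w,\ \ c+v(\mathbf n)^2-t_0\Big).
\]
Near the boundary, second derivatives of $w$ occur only with the factor $v_*$. Hence $\mathcal E$ is an analytic map into $\mathcal C^\alpha\times\R$. It commutes with the isometries that fix $\mathbf n$.

Its derivative in $(w,c)$ at $(0,c_*;\lambda_0,0)$ is
\[
(\dot w,\dot c)\longmapsto\big((\Delta-F_*'(\psi_*))u,\ u(\mathbf n)\big),\qquad u=2v_*\dot w+\dot c .
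\]
This operator is Fredholm of index zero, and it splits into Fourier modes. On zonal functions it is injective, by uniqueness for the initial value problem, and hence invertible. On the modes $2n,3n,\dots$ it is invertible because $\mu(\lambda_0)=0$. On the mode $n$ its kernel is spanned by $u=f(\varphi)\cos n\theta$ and $u=f(\varphi)\sin n\theta$, where $f>0$ in $(0,\varphi_*)$ and $f'(\varphi_*)\ne0$. The same two functions span a complement of the range.

\paragraph{The reduced equation.} Identify the kernel and this complement with $\mathbb C$. For small $\zeta\in\mathbb C$ and $(\lambda,\eta)$ near $(\lambda_0,0)$, the Lyapunov--Schmidt reduction gives a locally unique pair $(w,c)$ with kernel component $\zeta$ for which $\mathcal E$ lies in the complement. The dependence on $(\zeta,\lambda,\eta)$ is analytic and equivariant. For real $\zeta=s$, equivariance under $\theta\mapsto-\theta$ and $\theta\mapsto\theta+\pi/n$ gives
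\[
\mathcal E=\big(s\,b(s,\lambda,\eta)\,f\cos n\theta,\ 0\big)
\]
with $b$ analytic.

When $s=\eta=0$, the solution is $v=\sqrt{\psi_\lambda-c_\lambda}$, by uniqueness. Differentiating in $s$ there, we obtain a function $u_\lambda$ that vanishes on $\partial D_\lambda$, tends to $f\cos n\theta$ as $\lambda\to\lambda_0$, and satisfies
\[
(\Delta-F_\lambda'(\psi_\lambda))u_\lambda=b(0,\lambda,0)\,(f\cos n\theta)\circ\Phi_w^{-1}.
\]
Pairing with the eigenfunction of $\mu(\lambda)$ shows that $b(0,\lambda,0)$ has the sign of $-\mu(\lambda)$. By the intermediate value theorem, $b$ has zeros with $s\ne0$ and $\eta\ne0$ arbitrarily close to $(0,\lambda_0,0)$. Each of them gives a solution of \eqref{Goal}.

\paragraph{The flow.} The boundary $\gamma$ of $D$ is the curve $\varphi=\varphi_*+\xi(\varphi_*)\,w_s(\varphi_*,\theta)$. By equivariance,
\[
w_s(\varphi_*,\theta)=w_{se^{-in\theta}}(\varphi_*,0),
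\]
so $\gamma$ is analytic. Since $f'(\varphi_*)\ne0$, it is not a parallel. Being invariant under rotation by $2\pi/n$, it is not a circle at all.

We have $v^2\in\mathcal C^2(\cl(D))$, and $F_\lambda(c)>0$ because $F_*(c_*)=\psi_*''(\varphi_*)>0$. By Lemma \ref{LemExt} and interior regularity, $v$ is analytic near $\cl(D)$, and \eqref{Goal} holds there. Let $\Omega$ be the union of $D$ and a thin collar $\{-\epsilon<v\le0\}$, and put $\psi=c+v^2$.

Both $\psi$ and $\Delta\psi$ are functions of $v$, so $\psi$ is an analytic steady flow in the basin $\Omega$. On the curves $v=\pm t$ the values of $\psi$ agree, while the vorticities differ by $2\eta t$. The flow is not zonal, because its level curve $\gamma$ is not a circle. Finally, $\Omega$ is as close to $D_*$ as we wish, and $\delta$ is arbitrary.
\end{proof}

\appendix

\section{Technical results}

\subsection{Proof of Lemma \ref{LemModel}}

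\paragraph{A profile with one crest.} Let $L$ be large, and consider the regular solutions of
\[
\psi''+\cot\varphi\,\psi'=L^2(\psi-\psi^3),\qquad\psi(0)=t_0\in(0,1/2).
\]
They increase until they reach the value $1$. By continuity in $t_0$, we can arrange that $\psi$ first equals $1/2$ at $\varphi_1=\pi/2+\delta/2$. Below, $C$, $\kappa$ and $\kappa_0$ are positive constants independent of $L$.

Before $\varphi_1$ we have $(\sin\varphi\,\psi')'\ge\frac34L^2\sin\varphi\,\psi$. Hence $\psi\le Ce^{-\kappa L}$ on $[0,\pi/2+\delta/4]$. The energy
\[
E=\psi'^2-L^2(\psi^2-\psi^4/2)\qquad\text{satisfies}\qquad E'=-2\cot\varphi\,\psi'^2 .
\]
Thus $-CL^2e^{-\kappa L}\le E(\pi/2)\le0$, and $E$ is nondecreasing beyond the equator. By the Cauchy--Schwarz inequality, the integral of $\psi'^2$ over $[\pi/2+\delta/4,\varphi_1]$ is bounded below. Using also $\psi'^2\le E+L^2/2$, we get
\[
\kappa_0\le E\le CL^2\qquad\text{on }[\varphi_1,\pi/2+\delta].
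\]

In the variable $L(\varphi-\varphi_1)$, the solutions subconverge as $L\to\infty$ to a solution of $u''=u-u^3$ with nonnegative energy, $u(0)=1/2$ and $u'(0)>0$. Hence, within distance $O(1/L)$, $\psi$ rises to a nondegenerate maximum $M>1$ and returns to $1/2$. After that $\psi'^2\ge\kappa_0+L^2\psi^2/2$, so $\psi$ crosses zero within a further distance $O(L^{-1}\log L)$. Fix $L$ so large that this happens before $\pi/2+\delta$.

Follow this solution slightly past its zero. Then continue it as a smooth function with negative derivative up to some $\bar\varphi<\pi/2+\delta$, in such a way that $\Delta\psi=1$ near $\bar\varphi$ and $\psi'(\bar\varphi)=0$. Each negative value is taken only once. Hence $\Delta\psi=F_0(\psi)$ for a smooth function $F_0$, and property 1 holds for $F_0$. By Gronwall's inequality, it also holds for every smooth $F$ uniformly close to $F_0$, and the corresponding profile is $\mathcal C^2$ close to $\psi$.

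\paragraph{The crossing.} Fix $n\ge2$ so large that the eigenvalue in property 2 is positive for $F_0$. Let $\chi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,-2]$ and to $1$ on $[-1,\infty)$. Put
\[
F_1(t)=F_0(t)-\epsilon^{1/4}\chi\big((t-M)/\epsilon\big).
\]
The profile $\psi_1$ of $F_1$ agrees with $\psi$ until it reaches $M-2\epsilon$. Near the crest, $\psi_1''=F_0(M)+o(1)$ as $\epsilon\to0$, and $F_0(M)<0$. So $\psi_1$ rises to $M-o(\epsilon)$, and it crosses $[M-2\epsilon,M-\epsilon]$ with slope $O(\sqrt\epsilon)$. On that stretch,
\[
\int(F_0'-F_1')(\psi_1)\,d\varphi\ge\kappa'\epsilon^{-1/4},
\]
with $\kappa'>0$ independent of $\epsilon$. Moreover $F_1'\le F_0'$ everywhere. A fixed test function that does not vanish at the crest now shows that the eigenvalue is negative for $F_1$ when $\epsilon$ is small.

Property 1 holds for all $F_\lambda=(1-\lambda)F_0+\lambda F_1$ with $0\le\lambda\le1$. These facts persist if we replace $F_0$ and $F_1$ by polynomials that are $\mathcal C^1$ close to them on a large interval. Then $\psi_\lambda$, $\varphi_\lambda$ and the simple eigenvalue $\mu(\lambda)$ are analytic in $\lambda$. Since $\mu(0)>0>\mu(1)$, the function $\mu$ changes sign at some $\lambda_0$. \qed

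\subsection{Proof of Lemma \ref{LemExt}}

Take Fermi coordinates $(x,y)$ along $\gamma$, with $y>0$ in $D$. We first construct an analytic solution $\tilde v=y(a+u)$ of $\N_2(\tilde v)=G(\tilde v)$, where $a=\sqrt{G(0)}$ and $u(x,0)=0$. With $T=y\partial_y$, the equation takes the form
\[
T^2u=-Tu-\frac{(a+u+Tu)^2-a^2}{a+u}+y\,R(x,y,u,Tu,u_x,u_{xx}),
\]
where $R$ is analytic.

We use the following case of a theorem of G\'erard and Tahara \cite{GT}. Consider an equation $T^2u=Q(x,y,u,Tu,u_x,u_{xx})$ with $Q$ holomorphic. Suppose that $Q$ and its derivatives in the last two arguments vanish at the points $(x,0,\dots,0)$. If no root of $\rho^2=Q_{Tu}\,\rho+Q_u$ at those points is a positive integer, then there is a unique local holomorphic solution with $u(x,0)=0$.

In our case the roots are $-1$ and $-2$. By uniqueness, the local solutions are real and fit together along $\gamma$. This defines $\tilde v$ in a collar $\{|y|<y_0\}$.

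Let $\phi=v^2-\tilde v^2$ for $y\ge0$, and $\phi=0$ for $y<0$. Then $\phi\in H^2$. Since $v+\tilde v\ge ay/2$ for small $y>0$, we have
\[
|\Delta\phi|\le C|v-\tilde v|\le C'|\phi|/y\qquad(0<y<y_0).
\]
Put $\varrho=e^{-\Lambda y}$ with $\Lambda$ large. Let $g\in H^2$ have compact support in the collar and vanish for $y<0$. Hardy's inequality and the standard Carleman estimate \cite[Chapter VIII]{Ho} give
\[
\tau\|e^{\tau\varrho}g/y\|_2^2\le C\tau\|\nabla(e^{\tau\varrho}g)\|_2^2\le C'\|e^{\tau\varrho}\Delta g\|_2^2
\]
for all large $\tau$.

Take for $g$ the product of $\phi$ and a cutoff in $y$ that equals $1$ for $y\le y_0/2$. The term containing $\Delta\phi$ is absorbed on the left. The remaining terms are supported where $\varrho\le e^{-\Lambda y_0/2}$. Letting $\tau\to\infty$, we get $\phi=0$ for $y<y_0/2$. Hence $\tilde v$ extends $v$. \qed

\end{document}
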